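# Estimating a discretely observed Lévy process without assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $n$ increments of length $\Delta$ of an arbitrary Lévy process in $\mathbb R^d$. For every $t>0$ we determine, up to constants, the minimax risk for estimating the law of $X_{t\Delta}$ in Kolmogorov distance. For compound Poisson processes we prove a uniform deviation inequality and a Donsker theorem for every jump law, and we show that the threshold for consistent decompounding is $\lambda\Delta=\frac14\log n$. On the classes of Duval, Jalal and Mariucci we find the exact $L^2$ rate for the density at every time, which closes their logarithmic gap. The main tool is a rigidity lemma that recovers the logarithm of a characteristic function from information on average only.

## 1. Introduction

Let $X$ be a Lévy process in $\mathbb R^d$. We observe $Y_j=X_{j\Delta}-X_{(j-1)\Delta}$ for $1\le j\le n$, where $n\ge2$. Write $F$ for the law of $Y_1$, $\nu_F$ for the Lévy measure of $F$, and $F^t$ for the law of $X_{t\Delta}$. A *slab* is a set $\{x:\langle v,x\rangle\in I\}$, where $I$ is any interval. For a signed measure put
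$$|\mu|_K=\sup_{A\text{ slab}}|\mu(A)|.$$
For $d=1$ this is the Kolmogorov norm, up to a factor 2.

### Previous results

**The marginal law.** Duval, Jalal and Mariucci [6] estimate the density of $X_\Delta$ when there is a Gaussian part ($\alpha=2$) or the small jumps have activity at least $\alpha$. Their upper bound for the squared $L^2$ risk is $(\log n)^{1/\alpha}/(n\Delta^{1/\alpha})$. Their lower bound lacks the logarithm, which they expect to be necessary. Kim [11] proved that it is necessary for the larger class of all Gaussian location mixtures.

**The process.** To learn the Lévy measure, or the law between sampling times, one must take a logarithm of the characteristic function. The spectral method [12, 13, 2] does this through uniform convergence of the empirical characteristic function on long intervals, which requires tail conditions.

For compound Poisson processes, Buchmann and Grübel [1] proved a functional central limit theorem for positive jumps, in an exponentially weighted norm unless $\lambda\Delta<\log2$. After the work of Nickl and Reiß [13], the strongest result I know is Coca's Donsker theorem [2]. It requires $d=1$, a logarithmic moment, regularly spaced atoms, no singular continuous part, and a logarithmic modulus of continuity for the absolutely continuous part.

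**Large sampling intervals.** Duval [5] asked when it is no longer possible to estimate a compound Poisson process. She proved impossibility when $\Delta$ grows like a power of $n\Delta$. For unit intensity, Duval and Kappus [7] proved consistency under moment and density assumptions in regimes with $\Delta<\frac14\log(n\Delta)$.

### New results

**Theorem 1 (all Lévy processes).** For $n\ge2$ and $t>0$ let
$$r_n(t)=\min\Big\{1,\ \sqrt{\frac tn}+\frac{\mathbf 1_{t\notin\mathbb N}}{\sqrt{t\log n}}\Big\}.$$
There are $c,C>0$, depending only on $d$, such that for every $\Delta>0$
$$c\,r_n(t)\le\inf_{\tilde F}\ \sup_X\ \mathbb E\,|\tilde F-F^t|_K\le C\,r_n(t).$$
The supremum is over all Lévy processes in $\mathbb R^d$.

The case of integer $t$ is elementary. For other $t$, to my knowledge even uniform consistency was unknown.

The next theorem uses an infinitely divisible estimator $G$ of $F$, defined in Section 2. It needs no information about $X$.

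**Theorem 2 (all compound Poisson processes).** Let $X$ be compound Poisson with arbitrary drift, intensity $\lambda$, and jump law $J$ on $\mathbb R^d\setminus\{0\}$. Put $\ell=\lambda\Delta$, so that $\nu_F=\ell J$.

**(a) Deviation inequality.** For each $\gamma\in(0,\frac14)$ there is $C=C(d,\gamma)$ with the following property. Suppose $\ell\le(\frac14-\gamma)\log n$ and $1\le x\le\log n$. With probability at least $1-Ce^{-x^2}$, the law $G$ is compound Poisson, has exactly the drift of $F$, and satisfies
$$|\nu_G-\nu_F|_K\le C(1+\ell)^C\,\frac{e^{2\ell}x}{\sqrt n}.$$

**(b) Sharp threshold.** Let $R_n(\ell)=\inf_{\tilde J}\sup_J\mathbb E|\tilde J-J|_K$. For $\ell\ge1$ and $\eta>0$,
$$R_n(\ell)\ge c_\eta\min\{1,\ e^{(2-\eta)\ell}/\sqrt n\},$$
even if the drift and $\ell$ are known. If $\ell_n\ge1$ and $\ell_n/\log n\to\beta$, then
$$R_n(\ell_n)=n^{-1/2+2\beta+o(1)}\quad(\beta<\tfrac14),\qquad \liminf_n R_n(\ell_n)>0\quad(\beta>\tfrac14).$$

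**(c) Donsker theorem.** Let $F^{-1}$ be the convolution inverse of $F$, a finite signed measure, and put $\psi_A(y)=\int\mathbf 1_{A\setminus\{0\}}(y+z)F^{-1}(dz)$. There is an estimator $\tilde\nu$ such that
$$\sup_{A\text{ slab}}\Big|\tilde\nu(A)-\nu_F(A)-\frac1n\sum_j\psi_A(Y_j)\Big|=O_P\Big(\frac{\log^7n}{n}\Big),$$
uniformly over all drifts, all $J$ and bounded $\ell$. For every fixed $F$, the process $\sqrt n(\tilde\nu-\nu_F)$ converges in law in $\ell^\infty(\text{slabs})$ to a centred Gaussian process with covariance $\int\psi_A\psi_{A'}\,dF$.

Under the assumptions of [2], this is the efficient limit found there.

Finally take $d=1$ and fix $a_0>0$. For $0<\alpha<2$, let $\mathcal T_\alpha$ be the class of [6]: there is no Gaussian part, and the Lévy measure $\nu$ of $X$ is absolutely continuous with
$$\int_{-\eta}^{\eta}x^2\nu(dx)\ge a_0\eta^{2-\alpha}\qquad(0<\eta\le1).\tag{1}$$
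Let $\mathcal T_2$ be the class with $\sigma^2\ge a_0$. Write $f_s$ for the density of $X_s$.

**Theorem 3 (densities at all times).** Fix $\alpha\in(0,2]$ and $t>0$. Uniformly in $\Delta\in(0,1]$ and all sufficiently large $n$,
$$\inf_{\tilde f}\sup_{\mathcal T_\alpha}\mathbb E\|\tilde f-f_{t\Delta}\|_2^2\asymp\Delta^{-1/\alpha}\times\begin{cases}(\log n)^{1/\alpha}/n,&t=1,\\ 1/n,&t=2,3,\dots,\\ (\log n)^{-1/2},&t\notin\mathbb N.\end{cases}$$

The upper bound for $t=1$ is from [6]. Parametric rates for densities of sums go back to Frees [9].

The estimator $G$ is defined by minimum distance, and I make no claim about its computational cost. The boundary case $\beta=\frac14$ of Theorem 2(b) is left open.

### Notation

Measures are real and finite unless they are Lévy measures. Products, powers and exponentials of measures refer to convolution, with unit $1=\delta_0$. We write $\hat\mu$ for the Fourier transform and $\|\mu\|$ for the total variation norm. We use repeatedly
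$$|\mu\mu'|_K\le|\mu|_K\|\mu'\|,\qquad |\mu\{0\}|\le|\mu|_K.\tag{2}$$
The second inequality holds because, by Fubini's theorem, $|\mu|(v^\perp\setminus\{0\})=0$ for almost every $v$. Put
$$\|g\|_{p,U}=\Big(\frac1{2U}\int_{-U}^U|g|^p\Big)^{1/p},\qquad[\mu]_p=\sup_{v\in\mathbb R^d}\|u\mapsto\hat\mu(uv)\|_{p,1}.$$
Both $|\cdot|_K$ and $[\cdot]_p$ are invariant under dilations, and both are suprema over one-dimensional projections.

## 2. The estimator

Let $P_n$ be the empirical measure of the $Y_j$. Set
$$p=2\lceil\log^3n\rceil,\qquad D(\mu)=|\mu|_K+\frac{[\mu]_p}{\sqrt{p\log n}}.$$
Let $G$ be an infinitely divisible law that minimises $D(G-P_n)$ to within $1/n$. The suprema in $D$ can be taken over countable sets, and the infinitely divisible laws form a Polish space. The Jankov–von Neumann theorem therefore gives a universally measurable choice of $G$.

**Lemma 1.** There is $C_1=C_1(d)$ such that, for $1\le x\le\log n$, with probability at least $1-e^{-x^2}$,
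$$|G-F|_K\le\frac{C_1x}{\sqrt n},\qquad[G-F]_p\le\delta_n:=\frac{C_1\log^3n}{\sqrt n}.\tag{3}$$

*Proof.* Slabs form a VC class, so $\mathbb E|P_n-F|_K\le C/\sqrt n$. We claim that $\mathbb E[P_n-F]_p\le C\sqrt{p\log n/n}$.

By symmetrisation it suffices to bound $[\mu]_p$ for $\mu=n^{-1}\sum\epsilon_j\delta_{Y_j}$, with the $Y_j$ fixed and independent signs $\epsilon_j$. Let $Z\sim N(0,1)$, let a check denote reflection, and put
$$\Phi(v)=\mathbb E_Z|\hat\mu(Zv)|^p=\int e^{-\langle v,y\rangle^2/2}\,(\mu\check\mu)^{p/2}(dy).$$
Then $[\mu]_p^p\le3\sup_v\Phi(v)$. The variation of $(\mu\check\mu)^{p/2}$ is dominated by the probability measure $Q=(P_n\check P_n)^{p/2}$, which does not depend on the signs.

The functions $e^{-\langle v,\cdot\rangle^2/2}$ form a bounded VC-subgraph class. They therefore have an $n^{-p/2}$-net in $L^1(Q)$, indexed by a set $V$ with $|V|\le n^{Cp}$ [17, Theorem 2.6.7]. Hence
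$$\sup_v\Phi^{1/p}\le n^{-1/2}+\max_V\Phi^{1/p}.$$
Take $r=2p\log n\ge p$. The inequalities of Jensen and Khintchine give $\mathbb E_\epsilon\Phi(v)^{r/p}\le(C\sqrt{r/n})^r$. Thus $\mathbb E_\epsilon\max_V\Phi^{1/p}\le|V|^{1/r}C\sqrt{r/n}$, which proves the claim.

Changing one observation changes $D(P_n-F)$ by at most $3/n$. McDiarmid's inequality gives $D(P_n-F)\le Cx/\sqrt n$ with probability at least $1-e^{-x^2}$. Finally, $D(G-F)\le2D(P_n-F)+1/n$. ∎

## 3. Stability of the logarithm

The bound (3) allows $\hat G/\hat F$ to be far from 1 on a small set of frequencies. There its phase might slip by a multiple of $2\pi$, and without tail conditions there is no modulus of continuity to prevent this. The next lemma shows that such slips have a negligible effect.

The idea of making a Fourier transform locally almost constant and then applying an intermediate value argument comes from Green and Konyagin [10] and Sanders [16]. We localise by an exponential tilt instead of Bohr sets, in the spirit of Eldan [8].

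**Lemma 2 (phase rigidity).** Let $g(u)=ibu+\hat\tau(u)$, where $b\in\mathbb R$ and $\tau$ is a measure on $\mathbb R$ with $\|\tau\|\le M$, $M\ge1$. Let $q\ge2$, $p\ge500qM^2$ and $0<\varepsilon\le1/(32M)$. Suppose that $\|e^g-1\|_{p,U}\le\varepsilon$ for all $U\le3U_0$. Then
$$|b|\le4M/U_0\qquad\text{and}\qquad\|g\|_{q,U}\le32M\varepsilon\quad\text{for all }U\le U_0.$$

*Proof.* It suffices to prove the second assertion when $|b|U\le4M$. Indeed, if $|b|>4M/U_0$, the choice $U=4M/|b|$ then gives the contradiction
$$1\ge\|g\|_{2,U}\ge4M/\sqrt3-M>1.$$
After rescaling we may assume $U=1$ and $|b|\le4M$. Put $\theta=\operatorname{Im}g$ and $s=50qM^2\log(1/\varepsilon)$.

*Step 1: a measure under which every translate of $\theta$ is concentrated.* Consider the real Hilbert space $H=L^2(|\tau|/M;\mathbb R^2)\oplus\mathbb R$ and the map
$$\chi(v)=\big(x\mapsto(\cos vx,\sin vx),\ v\big),\qquad|v|\le1.$$
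We have $\|\chi(v)\|\le\sqrt2$. By the addition formula for the sine,
$$\theta(u+v)=bu+\langle\xi_u,\chi(v)\rangle,\qquad\|\xi_u\|^2\le M^2+b^2\le25M^2.$$

The functional
$$\xi\mapsto\log\int_{-1}^1e^{\langle\xi,\chi(v)\rangle}dv-\frac{\|\xi\|^2}{2s}$$
is weakly sequentially upper semicontinuous and tends to $-\infty$ as $\|\xi\|\to\infty$. It therefore has a global maximiser $\xi_*$. Let $\rho$ be the probability measure on $[-1,1]$ with density proportional to $e^{\langle\xi_*,\chi\rangle}$, and let $\bar\chi=\int\chi\,d\rho$.

Stationarity gives $\xi_*=s\bar\chi$. Thus $|\langle\xi_*,\chi\rangle|\le2s$, and the density of $\rho$ is at most $e^{4s}/2$. Comparing the values of the functional at $\xi_*+\xi$ and $\xi_*$ gives
$$\int e^{\langle\xi,\chi-\bar\chi\rangle}d\rho\le e^{\|\xi\|^2/(2s)}\qquad(\xi\in H).$$
Put $m(u)=\int\theta(u+v)\rho(dv)$. Chernoff's bound yields, for every $u$,
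$$\rho\{v:|\theta(u+v)-m(u)|>1\}\le2e^{-s/(50M^2)}=2\varepsilon^q.\tag{4}$$

*Step 2: continuity.* Let $B=\{w\in[-3,3]:|e^{g(w)}-1|>\sqrt\varepsilon\}$. Markov's inequality gives $|B|\le6\varepsilon^{p/2}$. On $[-3,3]\setminus B$,
$$\operatorname{dist}(g,2\pi i\mathbb Z)\le2|e^g-1|\le\tfrac12.\tag{5}$$
For $|u|\le2$, the density bound gives
$$\rho(B-u)\le3\varepsilon^{p/2-200qM^2}\le3\varepsilon^q.$$
Since $5\varepsilon^q<1$, some $v\in[-1,1]$ avoids both $B-u$ and the set in (4). Therefore $\operatorname{dist}(m(u),2\pi\mathbb Z)\le3/2<\pi$. As $m$ is continuous, a single integer $k$ satisfies $|m-2\pi k|\le3/2$ throughout $[-2,2]$.

*Step 3: conclusion.* Let $E=\{w\in[-1,1]:|\theta(w)-2\pi k|>5/2\}$. By Fubini's theorem and (4),
$$|E|=\int_{-2}^2\rho(E-u)\,du\le8\varepsilon^q.$$
On $[-1,1]\setminus(E\cup B)$, the nearest point in (5) must be $2\pi ik$. Everywhere on $[-1,1]$ we have $|g|\le5M$. Hence $|m(0)|\le5M$ and $|g-2\pi ik|\le12M$. Consequently
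$$\|g-2\pi ik\|_{q,1}^q\le3(2\varepsilon)^q+7(12M\varepsilon)^q\le(32M\varepsilon)^q\le1.$$
The function $\theta$ is odd, so it has mean zero on $[-1,1]$. This forces $k=0$. ∎

Smallness of $[\mu]_1$ does not imply smallness of $|\mu|_K$, because mass can be spread over many scales. One convolution repairs this.

**Lemma 3.** If $\|\mu\|\le M$ and $[\mu]_1\le\varepsilon\le M$, then $|\mu^2|_K\le CM\varepsilon\log(eM/\varepsilon)$.

*Proof.* By projection we may take $d=1$. It suffices to bound
$$\mu^2((r,\infty))=\iint\mathbf 1_{y>z}\,\mu(dy)\mu'(dz),$$
where $\mu'$ is the image of $\mu$ under $z\mapsto r-z$.

Fix a nonzero smooth function $\varphi$, supported in $(0,1)$, with $0\le\varphi\le1$. Let $d\omega=dx\,dh/h^2$ on $\mathbb R\times(0,\infty)$. Then
$$\int\varphi\Big(\frac{y-x}h\Big)\varphi\Big(\frac{x-z}h\Big)d\omega=c_\varphi\mathbf 1_{y>z},\qquad c_\varphi=\int_0^2(\varphi*\varphi)(s)\frac{ds}s\in(0,\infty).\tag{6}$$
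The same identity holds with $\mathbf 1_{(0,1)}$ in place of $\varphi$. It follows that $c_\varphi\mu^2((r,\infty))=\int ab\,d\omega$, where
$$a=\int\varphi\Big(\frac{y-x}h\Big)\mu(dy),\qquad b=\int\varphi\Big(\frac{x-z}h\Big)\mu'(dz).$$
Fourier inversion and a dyadic decomposition give
$$|a|,|b|\le C\int\frac{h\,|\hat\mu(u)|}{1+h^2u^2}\,du\le C_0\varepsilon.$$

Put $m=|\mu|+|\mu'|$, $A=m((x,x+h))$ and $B=m((x-h,x))$. Then $|a|\le A$ and $|b|\le B$. Applying the bound $C_0\varepsilon$ on the side with the larger mass gives
$$|ab|\le AB\,W(A+B),\qquad W(s)=\min\{1,2C_0\varepsilon/s\}.$$
If $x$ is not an atom of $m$ and $x-h<z<x<y<x+h$, then $A+B\ge m((z,y])$. Write $AB$ as a double integral and use (6) with $\mathbf 1_{(0,1)}$. This gives
$$\int|ab|\,d\omega\le C\iint_{z<y}W\big(m((z,y])\big)\,m(dy)\,m(dz)\le CM\int_0^{2M}W(s)\,ds.$$
The last step uses that $W$ is nonincreasing and that $m\{y>z:m((z,y])\le s\}\le s$. The final integral is at most $C\varepsilon\log(eM/\varepsilon)$. ∎

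**Lemma 4.** Let $q\ge2$ be an integer, let $\|\tau\|\le M$ with $M\ge1$, and let $\kappa$ be a probability measure. Then
$$|\kappa^{2q}\tau|_K\le C_qM^{2q}\Big(|\kappa(e^\tau-1)|_K+e^M[\kappa\tau]_q^{q/2}\Big).$$

*Proof.* Let $P$ be the Taylor polynomial of $z/(e^z-1)$ of degree $2q-2$. Then
$$z=P(z)(e^z-1)+z^{2q}B(z)$$
with $B$ entire. Summing absolute values of Taylor terms gives $\|P(\tau)\|\le C_qM^{2q}$ and $\|B(\tau)\|\le C_qe^M$.

The measure $\mu=(\kappa\tau)^q$ satisfies $\|\mu\|\le M^q$ and $[\mu]_1=[\kappa\tau]_q^q$. Lemma 3 and the inequality $\log(ey)\le2\sqrt y$ give
$$|(\kappa\tau)^{2q}|_K\le CM^{3q/2}[\kappa\tau]_q^{q/2}.$$
Now substitute $\tau$ for $z$, convolve with $\kappa^{2q}$, and use (2). ∎

For an infinitely divisible law $H$ on $\mathbb R$, with Gaussian variance $\sigma_H^2$, put
$$\Lambda_H(U)=\sigma_H^2U^2+\int(1\wedge U^2x^2)\,\nu_H(dx),\qquad N_H=-\log|\hat H|.$$
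Then
$$\tfrac17\Lambda_H(U)\le\sup_{|u|\le U}N_H(u)\le2\Lambda_H(U).\tag{7}$$
For the left inequality, average over $[-U,U]$ and use $1-\frac{\sin y}y\ge\frac17(1\wedge y^2)$.

**Lemma 5.** Let $F,G$ be infinitely divisible laws on $\mathbb R$. If $\|\hat G/\hat F-1\|_{2,U}\le1/8$, then $\Lambda_G(U)\le56\Lambda_F(U)+28$.

*Proof.* Outside a subset of $[-U,U]$ of measure at most $U/8$, we have $|\hat G/\hat F|\ge1/2$, and so $N_G\le2\Lambda_F(U)+1$. Every $u\in[-U,U]$ is a sum of two such points. The Lévy–Khintchine formula gives $N_G(v+w)\le2N_G(v)+2N_G(w)$. Now apply (7). ∎

## 4. Proof of Theorem 2

### Part (a)

By enlarging $C$ we may assume that $n$ is large. Assume (3). The rest of the argument is deterministic.

Write $F=\delta_be^a$, where $a=\nu_F-\ell\delta_0$. Then $F^{-1}=\delta_{-b}e^{-a}$ has norm at most $e^{2\ell}$. Therefore
$$[F^{-1}G-1]_p\le\varepsilon:=e^{2\ell}\delta_n\le n^{-\gamma}.$$
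Apply Lemma 5 to every projection and let $U\to\infty$. It follows that $G$ has no Gaussian part and that $\nu_G(\mathbb R^d\setminus v^\perp)\le56\ell+28$ for all $v$. Almost every $v$ has $\nu_G(v^\perp)=0$, so $\nu_G(\mathbb R^d)\le56\ell+28$.

Thus $G=\delta_{b'}e^{a'}$, with $a'=\nu_G-\nu_G(\mathbb R^d)\delta_0$. The measure $\tau=a'-a$ satisfies $\|\tau\|\le M:=114(1+\ell)$.

Take $q=\lceil64/\gamma\rceil$. For large $n$ we have $p\ge500qM^2$ and $\varepsilon\le1/(32M)$. Lemma 2, applied in every direction with arbitrary $U_0$, gives
$$b'=b,\qquad[\tau]_q\le32M\varepsilon.\tag{8}$$
Hence $e^\tau-1=F^{-1}(G-F)$. Moreover $e^M\le Cn^{29}$ and $\varepsilon^{q/2}\le n^{-32}$. Lemma 4 with $\kappa=\delta_0$ now gives
$$|\tau|_K\le C_qM^{2q}\big(e^{2\ell}|G-F|_K+n^{-1}\big).\tag{9}$$
By (2), $|\nu_G-\nu_F|_K\le2|\tau|_K$. This proves (a).

### Part (b)

For the upper bound, normalise $\nu_G$ to a probability measure $\tilde J$, chosen arbitrarily if this is impossible. On the event in (a), $|\tilde J-J|_K\le2|\nu_G-\nu_F|_K/\ell$. The loss is always at most 1. Integrating (a) over $x$ gives risk at most $C(1+\ell)^Ce^{2\ell}/\sqrt n$.

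For the lower bound it suffices to take $d=1$ and $\eta$ small. Let $h$ be the probability density proportional to $(1+x^2)^{-3}$. Choose a nonzero real Schwartz function $w$ with $|w|\le\eta h$ and with $\hat w$ supported in $\{u:||u|-\pi|\le\eta\}$. For $0<s\le1$ put
$$J_0=(1-\eta)N(1,\eta^2)+\eta h,\qquad J_1=J_0+sw,\qquad F_i=e^{\ell(J_i-1)}.$$
Both $J_i$ are probability measures, because $\hat w(0)=0$.

On the support of $\hat w$ we have $\operatorname{Re}\hat J_0\le-1+C\eta$ and $|\hat w|\le\eta$, with $C$ absolute. The compactly supported function
$$\hat F_1-\hat F_0=e^{\ell(\hat J_0-1)}(e^{\ell s\hat w}-1)$$
and its first three derivatives are therefore bounded by $C_\eta s\ell^4e^{-(2-C\eta)\ell}$. By Plancherel's theorem, $F_1-F_0$ has a density $r$ with
$$\int(1+x^2)^3r(x)^2dx\le C_\eta s^2\ell^8e^{-(4-C\eta)\ell}.$$

Since $\ell\ge1$, we can write $F_0=e^{\eta(h-1)}F'$, where $F'$ is a probability measure with $\int|x|\,dF'\le C\ell$. Thus $F_0$ dominates $\eta e^{-\eta}h*F'$, whose density is at least $c_\eta\ell^{-6}(1+x^2)^{-3}$. Absorbing the powers of $\ell$ into the exponential, we get
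$$\chi^2(F_1,F_0)\le C_\eta s^2e^{-(4-C'\eta)\ell},$$
with $C'$ absolute.

Choose $s=\min\{1,e^{(2-C'\eta/2)\ell}/\sqrt n\}$. Then $\chi^2\le C_\eta/n$, while $|J_1-J_0|_K=s|w|_K$. Le Cam's two-point lemma gives the claim after renaming $\eta$.

Both jump laws have smooth densities and finite fourth moments. So these assumptions, made in [7], do not move the threshold.

### Part (c)

Let $T(z)=z-z^2/2+z^3/3-z^4/4$. If $G$ is compound Poisson with drift, put
$$\tilde a=a'+T(G^{-1}P_n-1),$$
and let $\tilde\nu$ be the restriction of $\tilde a$ to $\mathbb R^d\setminus\{0\}$. Otherwise put $\tilde\nu=0$.

Work on the event (3) with $x=\log n$, and let $S=F^{-1}(P_n-F)$. By (8), $G^{-1}P_n=e^{-\tau}(1+S)$. Thus $\tilde a-a-S=\Psi(\tau,S)$, where
$$\Psi(z,s)=z-s+T\big(e^{-z}(1+s)-1\big).$$
This is a polynomial in $s$ with coefficients entire in $z$. Near the origin it equals $\log(1+s)-s+O((|z|+|s|)^5)$. The coefficients of $s^0$ and $s^1$ are therefore divisible by $z^4$. As $\|\tau\|$ and $\|S\|$ are bounded, (2) gives
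$$|\tilde a-a-S|_K\le C\big(|\tau^4|_K+|(P_n-F)^2|_K\big).$$

By (8), $[\tau^2]_1=[\tau]_2^2\le C\log^6n/n$. Lemma 3 then gives $|\tau^4|_K\le C\log^7n/n$.

Up to a diagonal term of size at most $4/n$, $(P_n-F)^2(A)$ is the completely degenerate U-process associated with the bounded VC class of kernels $\mathbf 1_A(y+z)$. The expected supremum of such a process is at most $C/n$, uniformly in $F$ [14].

Finally, $\int\psi_A\,dF=\delta_0(A\setminus\{0\})=0$, so $S(A\setminus\{0\})=n^{-1}\sum_j\psi_A(Y_j)$. Together with (2), this proves the expansion.

The sets $(A\setminus\{0\})-z$ form a VC class. The leading term is obtained from the empirical process on that class by integrating against $F^{-1}(dz)$, which is a bounded linear operation. Weak convergence follows by the continuous mapping theorem. ∎

## 5. Proof of Theorem 1

### Upper bound

We may assume $t\le n$. Write $t=k+s$, with $k=\lfloor t\rfloor$. Let $\bar P_k$ be the empirical law of $\lfloor n/k\rfloor$ sums of disjoint blocks of $k$ observations, and let $\bar P_0=\delta_0$. The estimator is
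$$\tilde F=\bar P_k\,G^s.$$
We have $\mathbb E|\bar P_k-F^k|_K\le C\sqrt{t/n}$, which settles the case $s=0$.

For $s>0$ we have $r_n(t)\ge c(n\log n)^{-1/4}$. So we may assume that $n$ is large and ignore errors of order $n^{-1/3}$. Work on the event (3) with $x=\log n$. Let $L=c_0\log n\ge1$, where $c_0\le1/20$ is a small absolute constant. It suffices to prove
$$|F^kG^s-F^t|_K\le\frac C{\sqrt{tL}}+Cn^{-1/3}.\tag{10}$$
Since (3) passes to projections, we may take $d=1$.

*Case 1: $\Lambda_F(U)\le L$ for all $U$.* Then $F$ is compound Poisson with drift, and $\ell\le\frac1{20}\log n$. By (8) and (9), $G$ has the same drift and $|\tau|_K\le Cn^{-1/3}$. In the identity
$$e^{sa'}-e^{sa}=\tau\int_0^se^{ra'+(s-r)a}\,dr,$$
the integrand is a probability measure. So (10) follows from (2).

*Case 2: otherwise.* The function $\Lambda_F$ is continuous and vanishes at $0$. After a dilation we may assume $\Lambda_F(1)=L$. Then $\Lambda_F(3)\le9L$, and (7) gives
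$$\|\hat G/\hat F-1\|_{p,U}\le\varepsilon:=e^{18L}\delta_n\qquad(U\le3).$$
By Lemma 5, $\Lambda_G(1)\le84L$.

For $H\in\{F,G\}$, the Lévy exponent has the form
$$ib_Hu+\int_{|x|>1}(e^{iux}-1)\,\nu_H(dx)+R_H(u),$$
where $R_H(0)=R_H'(0)=0$ and $|R_H''|\le\Lambda_H(1)$. Fix a smooth, even, compactly supported function $\zeta$ equal to 1 on $[-3,3]$. The function $\zeta R_H$ has Sobolev $H^1$ norm at most $CL$. It is therefore the Fourier transform of a real measure of norm at most $CL$. So on $[-3,3]$ the exponent of $H$ equals $ib_Hu+\hat a_H(u)$, with $\|a_H\|\le CL$.

Let $g$ be the exponent of $G$ minus that of $F$. Lemma 2, with $U_0=1$ and $q=2$, gives
$$|b_G-b_F|\le CL,\qquad\|g\|_{2,U}\le CL\varepsilon\quad(U\le1).$$
We can now absorb $i(b_G-b_F)u\,\zeta(u)$ into the measure as well. Thus $g=\hat\tau$ on $[-3,3]$, with $\|\tau\|\le CL$.

Let $\kappa$ be a fixed probability measure with $\hat\kappa$ supported in $[-1,1]$. Then $[\kappa\tau]_2\le CL\varepsilon$. Comparing Fourier transforms gives
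$$\kappa(e^\tau-1)=\kappa\,\delta_{-b_F}e^{-a_F}(G-F),\qquad \kappa^4(F^kG^s-F^t)=F^t\kappa^4\tau\int_0^se^{r\tau}dr.$$
By the first identity and Lemma 4 with $q=2$, we get $|\kappa^4\tau|_K\le e^{CL}\delta_n$. The second identity then gives
$$|\kappa^4(F^kG^s-F^t)|_K\le e^{CL}\delta_n\le n^{-1/3},$$
provided $c_0$ is small enough.

To remove the smoothing we use two classical facts. First, for probability measures $P,P'$,
$$|P'-P|_K\le C|\kappa^4(P'-P)|_K+C\sup_xP([x,x+1]).$$
To see this, choose $R$ with $\kappa^4([-R,R])\ge3/4$. Take a point where the difference of the distribution functions is nearly extremal. By monotonicity, on an adjacent interval of length $2R$ it loses at most $\sup_xP([x,x+2R])$. Evaluate the smoothed difference at the centre of that interval.

Second, every infinitely divisible law $H$ satisfies the concentration bound of Le Cam and Esseen [15, Chapter III]:
$$\sup_xH([x,x+1])\le C\Lambda_H(1)^{-1/2}.$$
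Since $\Lambda_{F^t}(1)=tL$, these two facts prove (10).

### Lower bound

It suffices to take $d=1$. Brownian motions with drifts $0$ and $n^{-1/2}$ per step, and unit variance per step, give the bound $c\min\{1,\sqrt{t/n}\}$ by the two-point lemma.

Now let $t\notin\mathbb N$. We hide a unit drift in the jumps. Choose a smooth, odd, $2\pi$-periodic function $\vartheta$ with $\vartheta(u)=u$ on $[-1,1]$. Then $i\vartheta=\hat\tau$ for an odd real measure $\tau$ on $\mathbb Z\setminus\{0\}$ with rapidly decreasing masses. For $L\ge1$ put
$$\nu_0=|\tau|+\tfrac L2(\delta_1+\delta_{-1}).$$
Let $F_0$ be compound Poisson with Lévy measure $\nu_0+\tau$ and drift $0$. Let $F_1$ be compound Poisson with Lévy measure $\nu_0$ and drift $1$.

Both laws live on $\mathbb Z$, and their characteristic functions agree on $[-1,1]$. For $1\le|u|\le\pi$, both characteristic functions and their derivatives are bounded by $CLe^{-L(1-\cos1)}$. The Cauchy–Schwarz inequality and Parseval's identity give
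$$\|F_0-F_1\|\le CLe^{-L(1-\cos1)}\le1/n$$
for $L=C'\log n$ with $C'$ large. The laws of the two samples are then at total variation distance at most $1/2$.

On the other hand, $F_0^t$ lives on $\mathbb Z$, while $F_1^t$ lives on the disjoint set $t+\mathbb Z$. The variance of $F_0^t$ is at most $CtL$. Hence
$$F_0^t\text{ puts mass at least }\tfrac12\text{ on at most }C(1+\sqrt{tL})\text{ points}.\tag{11}$$
Taking the largest atom gives $|F_0^t-F_1^t|_K\ge c/(1+\sqrt{t\log n})$. The two-point lemma completes the proof. ∎

## 6. Proof of Theorem 3

Replace $X_s$ by $\Delta^{-1/\alpha}X_{s\Delta}$. This multiplies the squared loss by $\Delta^{1/\alpha}$ and makes the sampling step 1. For $\Delta\le1$, the rescaled class is contained in $\mathcal T_\alpha$.

Let $Z$ be the symmetric $\alpha$-stable process with equality in (1). If $\alpha=2$, let it be Brownian motion with variance $a_0$. The rescaled class contains the sum of $Z$ and any independent compound Poisson process with drift and absolutely continuous jumps. Our lower bounds use only such processes, so we may take $\Delta=1$.

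On $\mathcal T_\alpha$, the inequality $1-\cos y\ge y^2/3$ for $|y|\le1$ gives
$$|\hat F(u)|\le e^{-a_0|u|^\alpha/3}\qquad(|u|\ge1).\tag{12}$$

**Integer $t$: upper bounds.** Multiply the empirical characteristic functions of $t$ disjoint subsamples of size $\lfloor n/t\rfloor$. The product is unbiased for $\hat F^t$. Its variance is at most $1/n$ if $t=1$, and at most $C(|\hat F|^2/n+n^{-2})$ if $t\ge2$. Invert the Fourier transform on $[-m,m]$, with $m=(C\log n)^{1/\alpha}$. Plancherel's theorem and (12) give both rates.

**Integer $t$: lower bounds.** Let $h$ be the standard Cauchy density. Let $g_0$ be the density of $Z_1$ plus an independent compound Poisson variable with Lévy density $h$. Then $g_0(x)\ge c/(1+x^2)$ and, for some $c'>0$,
$$\hat g_0(u)=\exp(-c'|u|^\alpha+e^{-|u|}-1).$$
Fix a nonzero, real, even Schwartz function $w$ with $\hat w$ supported in $[-\frac13,\frac13]$. The functions $w_j(x)=w(x)\cos jx$, $j\ge1$, are orthogonal and have equal norms. Put $m=\lfloor(c_1\log n)^{1/\alpha}\rfloor$ and
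$$g_\omega=g_0+n^{-1/2}\sum_{j=1}^m\omega_jw_j,\qquad\omega\in\{0,1\}^m.$$

We check that these densities belong to the model. On the supports of the $\hat w_j$, the function $1/\hat g_0$ and its first two derivatives are at most $e^{Cm^\alpha}$ in absolute value. Take $c_1$ small and $n$ large. Then $r_\omega=\log(\hat g_\omega/\hat g_0)$ is real, even, smooth and compactly supported. It vanishes at $0$, and
$$\|r_\omega\|_1+\|r_\omega''\|_1\le n^{-1/4}.$$
Thus $r_\omega=\hat h_\omega$ for a real function $h_\omega$ with $\int h_\omega=0$ and $|h_\omega(x)|\le n^{-1/4}/(1+x^2)\le h(x)$. So $g_\omega$ is obtained by replacing the Lévy density $h$ with $h+h_\omega\ge0$.

For large $n$ we also have $g_\omega\ge g_0/2$. Neighbouring vertices of the cube therefore have $\chi^2$ divergence at most $C/n$. Assouad's lemma gives risk at least $cm/n$ for $t=1$.

For integer $t\ge2$, use the vertices $0$ and $(1,0,\dots,0)$. At time $t$ their characteristic functions differ by $tn^{-1/2}\hat g_0^{\,t-1}\hat w_1+O(1/n)$ on a fixed compact set. The two-point lemma gives risk at least $c/n$.

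**Non-integer $t$: upper bound.** We first show that $\|f_t'\|_1\le C$ on $\mathcal T_\alpha$. For $\alpha=2$ this follows from the Gaussian convolution factor.

For $\alpha<2$, choose $\eta_0\le1$ with $\int_{-\eta_0}^{\eta_0}x^2\,d\nu=a_0$. The restriction of $\nu$ to $[-\eta_0,\eta_0]$ still satisfies (1). Its centred exponent $\psi$ satisfies $|\psi'(u)|\le a_0|u|$, and $e^\psi$ satisfies (12). Hence $ue^{t\psi(u)}$ is bounded in $H^1$. The corresponding convolution factor of $f_t$ thus has a derivative bounded in $L^1$, which proves the claim.

Integration by parts now shows that any two members of the class satisfy
$$\|f_t-\bar f_t\|_2^2\le C|F^t-\bar F^t|_K.$$
The laws $F^t$ in the class have continuous distribution functions, so they have a countable $|\cdot|_K$-dense subset. Project the estimator of Theorem 1 onto this subset, to within $1/n$. The density of the projection has risk at most $C(\log n)^{-1/2}$.

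**Non-integer $t$: lower bound.** Take the two lattice processes of Section 5, multiply them by $R$, and add an independent copy of $Z$. The total variation distance at time 1 does not increase.

Let $z_t$ be the density of $Z_t$. As $R\to\infty$, the squared $L^2$ distance between the densities at time $t$ tends to
$$\|z_t\|_2^2\sum_x\big(F_0^t\{x\}^2+F_1^t\{x\}^2\big).$$
By (11) and the Cauchy–Schwarz inequality, this is at least $c/\sqrt{\log n}$.

Fix a large $R$ and convolve both finite Lévy measures with a narrow Gaussian. As its width tends to zero, the densities converge in $L^1$ at time 1 and in $L^2$ at time $t$. We obtain two members of the class whose samples are at total variation distance at most $3/4$, and whose densities at time $t$ are at squared distance at least $c/\sqrt{\log n}$. The two-point lemma completes the proof. ∎
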